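# Higher Verlinde categories of reductive groups in every characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Newton constructed symmetric tensor categories $\mathrm{Ver}_{p^n}(G)$ for a reductive group $G$ with Coxeter number $h$, assuming $p\ge\max(h,2h-4)$. We construct them for every prime $p$, without Donkin's tilting module conjecture. We classify their simple and projective objects, prove the Donkin and Steinberg tensor product formulas in them, and compute their Grothendieck rings. For all $p\ge h$ they fibre over $\mathrm{Ver}_{p^n}$. For every $p$ they fibre over $\mathrm{Ver}_{p^m}$ with $m=n+v_p(2e)$, where $e$ is the exponent of the Weyl group. For odd $p$ this bound is attained.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>0$. All monoidal categories and functors are $k$-linear and symmetric.

### Previous results

The semisimplification $\mathrm{Ver}_p(G)$ of the category $\mathrm{Tilt}\,G$ of tilting modules goes back to Gelfand and Kazhdan [GK]. For $GL_N$ and arbitrary $p$ it was computed in [BEEO]. Benson–Etingof–Ostrik [BEO] and Coulembier [C2] constructed the higher Verlinde categories $\mathrm{Ver}_{p^n}$ as abelian envelopes of quotients of $\mathrm{Tilt}\,SL_2$.

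Newton [N, Theorem 1] defined $\mathrm{Ver}_{p^n}(G)$ for $p\ge\max(h,2h-4)$ and proved eight structural properties. To my knowledge this is the best previous result. His proofs need $p\ge h$ and Donkin's tensor product formula, which follows from the tilting module conjecture. That conjecture holds for $p\ge 2h-4$ [BNPS1] and in some small ranks. It is open for $p\ge h$, and it fails at some prime in every type other than $A$ and $B_2$; see [BNPS2].

There is a second obstacle when $p<h$. Newton uses an existence theorem for abelian envelopes due to Stroiński [S], in the form [CEO2, Theorem 2.4.1]. It requires a minimal ideal with finitely many indecomposables. But already $\mathrm{Ver}_p(SL_{p+1})$ has infinitely many simple objects [BEEO].

### New results

Let $G$ be semisimple, simply connected and split over $\mathbb F_p$. Let $\Lambda$, $\Lambda^+$ and $\Lambda_s$ be its sets of weights, dominant weights and $p^s$-restricted weights. Write $T(\lambda)$ for the indecomposable tilting modules, $\mathrm{St}_s=T((p^s-1)\rho)$, and $X^{(s)}$ for Frobenius twists. Fix $n\ge1$ and put
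$$r=n-1,\qquad q=p^r,\qquad \mathrm{St}=\mathrm{St}_r,$$
$$A=\{\mu\in\Lambda^+ : p\nmid\dim T(\mu)\},\qquad \Pi_n=\Lambda_r+qA .$$
For $p\ge h$, the set $A$ consists of the weights in the fundamental alcove.

Following Newton, let $\mathcal T_n\subset\mathrm{Rep}\,G$ be the full subcategory of modules $X$ such that $\mathrm{St}\otimes X$ is tilting. Let $\mathcal I_n$ be the largest tensor ideal of $\mathcal T_n$ not containing $\mathrm{id}_{\mathrm{St}}$; it exists by §4. We use the same symbol for its restriction to $\mathrm{Tilt}\,G$.

**Theorem A.** *For every prime $p$, the category $\mathrm{Tilt}\,G/\mathcal I_n$ has an abelian envelope $\mathrm{Ver}_{p^n}(G)$ with enough projectives. It has the following properties.*

1. *Its indecomposable projectives are the images of $T((q-1)\rho+\nu)$ for $\nu\in\Pi_n$. Donkin's formula $T(\lambda+q\mu)\cong T(\lambda)\otimes T(\mu)^{(r)}$ holds in $\mathrm{Ver}_{p^n}(G)$ for all $\lambda\in(q-1)\rho+\Lambda_r$ and $\mu\in\Lambda^+$.*
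2. *It is also the abelian envelope of $\mathcal T_n/\mathcal I_n$. Write $F:\mathcal T_n\to\mathrm{Ver}_{p^n}(G)$ for the resulting functor.*
3. *Its simple objects $S_n(\nu)$ are indexed by $\nu\in\Pi_n$. The object $FT(\nu)$ has $S_n(\nu)$ as a composition factor once, and its other factors are $S_n(\sigma)$ with $\sigma<\nu$. If $\lambda_0,\dots,\lambda_{r-1}\in\Lambda_1$ and $\lambda_r\in A$, then*
$$S_n\Big(\sum_i p^i\lambda_i\Big)\cong\bigotimes_i S_n(p^i\lambda_i).$$
4. *If $p\ge h$, restriction along a principal $\phi:SL_2\to G$ sends $\mathcal T_n(G)$ to $\mathcal T_n(SL_2)$, and $\mathcal I_n(G)$ is the preimage of $\mathcal I_n(SL_2)$. Restriction induces a tensor functor $\mathrm{Ver}_{p^n}(G)\to\mathrm{Ver}_{p^n}$.*
5. *The Frobenius twist induces an inclusion of tensor categories $\mathrm{Ver}_{p^n}(G)\hookrightarrow\mathrm{Ver}_{p^{n+1}}(G)$, which sends $S_n(\nu)$ to $S_{n+1}(p\nu)$.*
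6. *If $p>h$, then $\mathrm{Ver}_{p^n}(G)\simeq\mathrm{Ver}_{p^n}(G/Z)\boxtimes\mathrm{Rep}_{\mathrm{sVec}}(Z,z)$, where $Z$ is the centre and $z=\phi(-1)$.*
7. *The union $\bigcup_n\mathrm{Ver}_{p^n}(G)$ is the abelian envelope of $\mathcal T_\infty/\mathcal I_\infty$. Here $\mathcal T_\infty\subset\mathrm{Rep}\,G_{\mathrm{perf}}$ and $\mathcal I_\infty$ are the unions of the $\mathcal T_n$ and $\mathcal I_n$ along Frobenius twists.*
8. *The functor $F$ preserves exactness of bounded exact sequences of $G$-modules with terms in $\mathcal T_n$.*
9. *The Grothendieck ring of $\mathrm{Ver}_{p^n}(G)$ is $\mathbb Z[\Lambda]^W/(\mathrm{ch}\,T(\mu)^{(r)}:\mu\in\Lambda^+\setminus A)$.*

Parts (1)–(8) are numbered as in [N], and §7 extends them to all connected reductive groups. Part (9) has no counterpart in [N]. By (4), our category is Newton's whenever his is defined.

One clause of Newton's theorem is not extended. In his range, $S_n(\nu)$ is the image of the simple module $L(\nu)$. That clause includes the assertion that $\mathrm{St}\otimes L(\lambda)$ is tilting for $\lambda\in\Lambda_r$, which I do not prove. Part (3) characterises $S_n(\nu)$ by highest weights instead.

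For $p<h$, the following theorem replaces (4).

**Theorem B.** *Let $G$ be connected reductive, and let $e$ be the exponent of its Weyl group $W$.*

1. *For every $p$ there is a tensor functor $\mathrm{Ver}_{p^n}(G)\to\mathrm{Ver}_{p^m}$ with $m=n+v_p(2e)$. In particular, $m=n$ works if $p\nmid 2|W|$.*
2. *Let $p$ be odd, $a\ge1$, $n\ge2$ and $G=SL_{2p^a}$. Then $v_p(2e)=a$, and there is no tensor functor $\mathrm{Ver}_{p^n}(G)\to\mathrm{Ver}_{p^m}$ with $m<n+a$.*

Theorem B(1) uses the recent theorem that every finite symmetric tensor category fibres over some $\mathrm{Ver}_{p^m}$ ([CF, Theorem B]; see also [OAI]). No other result here depends on those preprints.

For example, Newton's theorem covers $E_8$ for $p\ge59$. We obtain $\mathrm{Ver}_{p^n}(E_8)$ for all $p$, with a tensor functor to $\mathrm{Ver}_{p^n}$ for all $p\ge11$.

The main tool is an existence criterion that allows infinitely many indecomposable projectives (§3). Its proof is a growth estimate in the spirit of the Perron–Frobenius argument of [KMMZ]. The use of $\mathrm{St}\otimes(-)^{(r)}$ to transport cells goes back to Andersen [A]. The proofs of (6)–(8) follow Newton's.

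## 2. Conventions and quoted results

A *pseudo-tensor category* is an essentially small, additive, idempotent-complete, Hom-finite rigid monoidal category with $\mathrm{End}(\mathbf 1)=k$. A *tensor category* is an abelian one whose objects have finite length. A *tensor functor* is an exact monoidal functor. It is an *inclusion* if it is full and preserves simple objects. In a tensor category, tensoring with a nonzero object is exact and faithful.

An *abelian envelope* is a universal faithful monoidal functor to a tensor category. A morphism is *split* if it is a split epimorphism followed by a split monomorphism. An object $P$ is *splitting* if $P\otimes f$ is split for every morphism $f$.

For a Krull–Schmidt category $\mathcal P$, let $\mathrm{mod}\,\mathcal P$ be the category of linear functors from $\mathcal P^{\mathrm{op}}$ to finite-dimensional vector spaces that vanish on all but finitely many indecomposables.

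**(E1)** ([BEO, §2], in the form [N, Theorem 1.9].) Let $\mathcal P$ consist of the splitting objects of a pseudo-tensor category $\mathcal A$. Suppose each object of $\mathcal A$ has nonzero morphisms to or from only finitely many indecomposables of $\mathcal P$. Suppose also that no nonzero morphism is killed by tensoring with all objects of $\mathcal P$. Then $\mathrm{mod}\,\mathcal P$ is a tensor category, and $X\mapsto h_X=\mathrm{Hom}(-,X)|_{\mathcal P}$ is an abelian envelope.

**(E2)** ([C3, Corollary 4.4.4].) A faithful monoidal functor $F$ from a pseudo-tensor category to a tensor category is an abelian envelope if:

- every object of the target is a quotient of some $FX$;
- for each $a:FX\to FY$ there is $b:X'\to X$ such that $Fb$ is epic and $a\circ Fb$ is in the image of $F$.

Both conditions hold if every object is a quotient of some $FP$ for which $\mathrm{Hom}(P,X)\to\mathrm{Hom}(FP,FX)$ is bijective for all $X$.

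**(T)** ([J, II.E].) Tilting modules are closed under tensor products, duals and summands. They are determined by their characters, and higher Ext groups between them vanish. We have $T(\lambda)^*=T(-w_0\lambda)$, and $T(\lambda+\mu)$ is a summand of $T(\lambda)\otimes T(\mu)$. The module $T(\nu)$ is projective over the Frobenius kernel $G_s$ exactly when $\nu\in(p^s-1)\rho+\Lambda^+$.

**(St)** ([J, II.3.18–19, II.10.2–5].) The module $\mathrm{St}_s$ is self-dual, and it is simple, projective and injective over $G_s$. Every $G$-module decomposes naturally as
$$X=(\mathrm{St}_s\otimes\Psi_s(X)^{(s)})\oplus X',\qquad \Psi_s(X)^{(s)}=\mathrm{Hom}_{G_s}(\mathrm{St}_s,X),$$
where $X'$ has no $G_s$-composition factor $\mathrm{St}_s$. The functor $V\mapsto\mathrm{St}_s\otimes V^{(s)}$ is fully faithful and sends $T(\mu)$ to $T((p^s-1)\rho+p^s\mu)$. Comparing highest weights of indecomposable summands shows that $V$ is tilting if and only if $\mathrm{St}_s\otimes V^{(s)}$ is. Finally, $\mathrm{St}_{s+1}\cong\mathrm{St}_1\otimes\mathrm{St}_s^{(1)}$. These facts hold for every $p$.

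**(V)** The category $\mathrm{Ver}_{p^m}$ is the envelope of $\mathrm{Tilt}\,SL_2$ modulo the tensor ideal generated by $\mathrm{St}_m$. These are all the nonzero proper tensor ideals [C1, Theorem 5.3.1]. Thus $\mathrm{Ver}_{p^m}$ is our $\mathrm{Ver}_{p^m}(SL_2)$. By [BEO], the image of a tilting module $Y$ has Frobenius–Perron dimension $\mathrm{ch}\,Y(\exp(\pi i/p^m))$, and all Frobenius–Perron dimensions lie in $\mathbb Q(\cos(\pi/p^m))$.

For $m\ge2$, a tensor subcategory of $\mathrm{Ver}_{p^m}$ not contained in $\mathrm{Ver}_{p^{m-1}}$ is $\mathrm{Ver}_{p^m}$ or its even part $\mathrm{Ver}_{p^m}^+$ ([BEO, Corollary 4.61], [BE, Corollary 2.6]).

**(SS)** The quotient $\mathcal V=\mathrm{Ver}_p(G)$ of $\mathrm{Tilt}\,G$ by its maximal tensor ideal is semisimple, with simple objects $T(\mu)$ for $\mu\in A$ [EO, Theorem 2.6]. It has moderate growth, since $V^{\otimes m}$ has at most $(\dim V)^m$ summands. Every semisimple tensor category of moderate growth fibres over $\mathrm{Ver}_p$ [CEO1, Theorem 1.1]. Fix a tensor functor $\omega:\mathcal V\to\mathrm{Ver}_p$.

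## 3. An existence criterion

In this section we omit the symbol $\otimes$ between objects.

**Theorem 3.1.** *Let $\mathcal A$ be a pseudo-tensor category. Let $\mathcal V\subset\mathcal A$ be a full monoidal subcategory that is a semisimple tensor category with a tensor functor to $\mathrm{Ver}_p$. Let $\Sigma,E\in\mathcal A$ be self-dual, and let $\mathcal P$ consist of the summands of the objects $\Sigma X$, $X\in\mathcal A$. Assume:*

- **(C1)** *Tensoring with $\Sigma$ is faithful on $\mathcal A$ and fully faithful on $\mathcal V$.*
- **(C2)** *Every $X\in\mathcal A$ has the form $\Sigma U\oplus X'$ with $U\in\mathcal V$, where $\mathrm{Hom}(X',\Sigma V)=0=\mathrm{Hom}(\Sigma V,X')$ for all $V\in\mathcal V$.*
- **(C3)** *Every object of $\mathcal P$ is a summand of $\Sigma EU$ for some $U\in\mathcal V$.*

*Then $\mathcal P$ is the class of splitting objects, and $\mathcal C=\mathrm{mod}\,\mathcal P$ is an abelian envelope of $\mathcal A$.*

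*Proof.* Sums over $V$ run over the simple objects of $\mathcal V$.

**Step 1: the category $\mathcal C$.** Each indecomposable of $\mathcal P$ is a summand of $\Sigma EV$ for a simple $V$. For fixed $X$, conditions (C1) and (C2) show that
$$\mathrm{Hom}(\Sigma EV,X)=\mathrm{Hom}(\Sigma V,EX)$$
vanishes for all but finitely many $V$. The same holds for morphisms in the other direction. This is the finiteness hypothesis of (E1). In particular, $\mathcal C$ has enough projectives $h_Q$ and enough injectives $\mathrm{Hom}(Q,-)^*$, where $Q\in\mathcal P$.

The category $\mathcal A$ acts on $\mathcal C$ by the exact functors $(XM)(Q)=M(X^*Q)$. We have $Xh_Y\cong h_{XY}$ naturally, so these functors preserve $\mathcal C$ and its projectives.

By (C1) and (C2), $\mathcal P$ is the direct sum of the semisimple category $\Sigma\mathcal V$ and an orthogonal complement. Accordingly, each $M\in\mathcal C$ decomposes as
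$$M=M^s\oplus M',\qquad M^s\cong\bigoplus_V h_{\Sigma V}\otimes_k M(\Sigma V),$$
and $M^s$ is projective. By (C3) and Yoneda's lemma there is an epimorphism
$$E\,(EM)^s\cong\bigoplus_V h_{\Sigma EV}\otimes_k M(\Sigma EV)\twoheadrightarrow M.\tag{3.1}$$
In particular, $M\ne0$ implies $(EM)^s\neq0$.

**Step 2: a size function.** For $U\in\mathcal V$, let $d(U)$ be the Frobenius–Perron dimension of its image in $\mathrm{Ver}_p$. This function is additive, multiplicative, invariant under duality, and positive on nonzero objects. For simple $V'$ we have
$$\sum_Vd(V)[UV:V']=d(U^*V')=d(U)d(V').$$
Hence every additive nonnegative function $\varphi$ on $\mathcal V$ satisfies
$$\sum_V d(V)\varphi(UV)=d(U)\sum_Vd(V)\varphi(V).\tag{3.2}$$

For $Q\in\mathcal P$ and $M\in\mathcal C$, put
$$\langle Q,M\rangle=\sum_Vd(V)\dim M(QV),\qquad \|M\|=\langle\Sigma E,M\rangle .$$
The sum defining $\|M\|$ is finite because $EM\in\mathcal C$. It is additive on short exact sequences. If $Q$ is a summand of $\Sigma EU$, then (3.2) gives
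$$\langle Q,M\rangle\le d(U)\|M\|\quad\text{for all }M.\tag{3.3}$$
Taking $Q=\Sigma E^3$, we find a constant $C>1$ with $\|E^2M\|\le C\|M\|$ for all $M$. Apply $XE$ to (3.1) and use the symmetry. This gives
$$\|XEM\|\le C\,\|X(EM)^s\|\quad\text{for all }X\in\mathcal A,\ M\in\mathcal C.\tag{3.4}$$

**Step 3: most of $E^mM$ is projective.** Fix $M$ and put $\theta=1-1/C$. Define $M_0=M$ and $M_{j+1}=(EM_j)'$. Then $E^mM$ is the direct sum of $M_m$ and a projective. By (3.4),
$$\|XM_{j+1}\|=\|XEM_j\|-\|X(EM_j)^s\|\le\theta\|XEM_j\|.$$
Taking $X=E^{m-j-1}$ for $0\le j<m$ gives $\|M_m\|\le\theta^m\|E^mM\|$.

For $m\ge1$, let $\Sigma U_m$ be the summand of $E^m$ provided by (C2). Thus $(Eh_{E^{m-1}})^s=h_{\Sigma U_m}$. We have $h_{\mathbf 1}\ne0$, since the evaluation $\Sigma\Sigma\to\mathbf 1$ is nonzero. So (3.1) and induction give $U_m\ne0$.

Choose an epimorphism $h_Q\to M$ with $Q\in\mathcal P$. Using (3.4) and (3.2),
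$$\|E^mM\|\le\|QEh_{E^{m-1}}\|\le C\|Qh_{\Sigma U_m}\|=C\,d(U_m)\|h_{Q\Sigma}\|.$$
Therefore
$$\|M_m\|\le C\|h_{Q\Sigma}\|\,\theta^m d(U_m).\tag{3.5}$$

**Step 4: $\Sigma M$ is projective.** Fix $L\in\mathcal C$, and for $N\in\mathcal C$ put
$$\beta(N)=\sum_Vd(V)\dim\mathrm{Ext}^1(VN,L).$$
Let $\mathrm{Hom}(Q',-)^*$ be the degree one term of an injective resolution of $L$. Then $\dim\mathrm{Ext}^1(VN,L)\le\dim N(V^*Q')$. By (3.3), there is a constant $C'$ with $\beta(N)\le C'\|N\|$ for all $N$.

The function $\beta$ is additive on direct sums and vanishes on projectives. By (3.2), it satisfies $\beta(UN)=d(U)\beta(N)$. Since $U_m\Sigma M$ is a summand of $E^mM$, inequality (3.5) gives
$$d(U_m)\beta(\Sigma M)\le\beta(E^mM)=\beta(M_m)\le C'C\|h_{Q\Sigma}\|\,\theta^md(U_m).$$
Divide by $d(U_m)$ and let $m\to\infty$. We obtain $\beta(\Sigma M)=0$, so $\mathrm{Ext}^1(\Sigma M,L)=0$. As $L$ was arbitrary, $\Sigma M$ is projective.

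**Step 5: conclusion.** Let $f:X\to Y$ be a morphism in $\mathcal A$. The map $h_{\Sigma X}\to h_{\Sigma Y}$ is a map of projectives, and its cokernel $\Sigma\,\mathrm{coker}(h_f)$ is projective. Hence it is split. By Yoneda's lemma, $\Sigma\otimes f$ is split. Thus $\Sigma$, and with it every object of $\mathcal P$, is splitting.

Conversely, let $Q$ be splitting. The map $Q\Sigma\Sigma\to Q$ induced by evaluation is split. Let $Q''$ be a complement of its image. The map becomes a split epimorphism after tensoring with $\Sigma$, so $\Sigma Q''=0$. By (C1), $Q''=0$, and hence $Q\in\mathcal P$. Now (C1) gives the remaining hypothesis of (E1). ∎

## 4. Construction of $\mathrm{Ver}_{p^n}(G)$

Let $J_n$ consist of the summands of the modules $\mathrm{St}\otimes Y$ with $Y$ tilting. By (T), its indecomposables are the $T(\nu)$ with $\nu\in(q-1)\rho+\Lambda^+$.

By rigidity, $\mathrm{St}$ is a summand of $\mathrm{St}^{\otimes3}$. For $X,Y\in\mathcal T_n$, this has three consequences.

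- The module $\mathrm{St}\otimes X\otimes Y$ is a summand of $\mathrm{St}\otimes(\mathrm{St}\otimes X)\otimes(\mathrm{St}\otimes Y)$. Thus $\mathcal T_n$ is a pseudo-tensor category containing $\mathrm{Tilt}\,G$.
- The module $\mathrm{St}\otimes X$ lies in $J_n$.
- The module $\mathrm{St}\otimes\Psi_r(X)^{(r)}$ is a summand of $\mathrm{St}^{\otimes2}\otimes X$. Thus $\Psi_r(X)$ is tilting, by (St).

Define $\mathcal I_n$ to consist of those $f:X\to Y$ in $\mathcal T_n$ for which all composites
$$\mathrm{St}\to D\otimes X\xrightarrow{D\otimes f}D\otimes Y\to\mathrm{St}\qquad(D\in\mathcal T_n)$$
vanish. This is a tensor ideal. Since $\mathrm{End}(\mathrm{St})=k$, it is the largest one not containing $\mathrm{id}_{\mathrm{St}}$. Put $\mathcal A_n=\mathcal T_n/\mathcal I_n$, so that $\mathcal A_1=\mathcal V$.

**Lemma 4.1.** *For $f:X\to Y$ in $\mathcal T_n$, let $\hat f:k\to X^*\otimes Y$ be its adjoint.*

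1. *We have $f\notin\mathcal I_n$ if and only if $\mathrm{St}\otimes\hat f$ is a split monomorphism of $G$-modules.*
2. *Tensoring with $\mathrm{St}$ is faithful on $\mathcal A_n$.*
3. *The Frobenius twist induces a fully faithful monoidal functor $\mathcal A_n\to\mathcal A_{n+1}$.*

*Proof.* (1) The maps $f$ and $\hat f$ generate the same tensor ideal. For $a:\mathrm{St}\to D$ we have $(D\otimes\hat f)a=(a\otimes\mathrm{id})(\mathrm{St}\otimes\hat f)$. So some test composite for $\hat f$ is nonzero exactly when $\mathrm{St}\otimes\hat f$ has a left inverse.

(2) If $\mathrm{St}\otimes f\in\mathcal I_n$, then $\mathrm{St}\otimes\hat f\in\mathcal I_n$. This map therefore has no left inverse, and (1) gives $f\in\mathcal I_n$.

(3) We have $\mathrm{St}_{r+1}\otimes(-)^{(1)}\cong\mathrm{St}_1\otimes(\mathrm{St}\otimes-)^{(1)}$. By (St), twisting sends $\mathcal T_n$ to $\mathcal T_{n+1}$. By (1) and the full faithfulness in (St), $f\in\mathcal I_n$ if and only if $f^{(1)}\in\mathcal I_{n+1}$. Finally, twisting is full on $\mathrm{Rep}\,G$. ∎

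Embed $\mathcal V$ in $\mathcal A_n$ by $V\mapsto V^{(r)}$. We apply Theorem 3.1 with
$$\Sigma=\mathrm{St},\qquad E=\bigoplus_{\lambda\in\Lambda_r}T(\lambda).$$
The class $\mathcal P=\mathcal P_n$ is the image of $J_n$. Condition (C1) follows from Lemma 4.1 and the fullness in (St). Condition (C2) follows from (St), because $\Psi_r(X)$ is tilting. For (C3), let $\lambda\in\Lambda_r$ and $\mu\in\Lambda^+$. Then $T((q-1)\rho+\lambda+q\mu)$ is a summand of $T(\lambda)\otimes\mathrm{St}\otimes T(\mu)^{(r)}$, by (T) and (St).

Thus
$$\mathcal C_n=\mathrm{Ver}_{p^n}(G):=\mathrm{mod}\,\mathcal P_n$$
is the abelian envelope of $\mathcal A_n$. By Yoneda's lemma, its category of projectives is $\mathcal P_n$, and
$$\mathrm{Hom}_{\mathcal A_n}(P,X)=\mathrm{Hom}_{\mathcal C_n}(FP,FX)\qquad(P\in J_n,\ X\in\mathcal T_n).$$
By (E2), it is also the envelope of $\mathrm{Tilt}\,G/\mathcal I_n$. This proves the existence statement and **part (2)** of Theorem A. We often omit $F$ from the notation.

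For **part (8)**, tensor a bounded exact sequence in $\mathcal T_n$ with $\mathrm{St}$. The result is a bounded exact complex of tilting modules. It is contractible, because higher Ext groups between tilting modules vanish. Its image in $\mathcal C_n$ is therefore exact. Since $F\mathrm{St}\ne0$, the image of the original sequence is exact.

## 5. Projective and simple objects

For $Q\in J_n$ and $X\in\mathcal T_n$, define a $G$-module $[Q,X]$ by
$$[Q,X]^{(r)}=\mathrm{Hom}_{G_r}(Q,X).$$
If $Q=\mathrm{St}\otimes Y$ with $Y$ tilting, then $[Q,X]=\Psi_r(Y^*\otimes X)$. Hence $[Q,X]$ is always tilting.

For tilting $V$ there is a natural isomorphism $\mathrm{Hom}_G(Q\otimes V^{(r)},X)\cong\mathrm{Hom}_G(V,[Q,X])$. It descends to
$$\mathrm{Hom}_{\mathcal A_n}(Q\otimes V^{(r)},X)\cong\mathrm{Hom}_{\mathcal V}(V,[Q,X]).\tag{5.1}$$
For $Q=\mathrm{St}\otimes Y$ this follows from adjunction, (St) and (C1). The general case follows by taking summands.

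Put $|\lambda|=\langle\lambda,2\rho^\vee\rangle$. This is positive on positive roots and on nonzero dominant weights, and $|w_0\lambda|=-|\lambda|$. For $\lambda\in\Lambda_r$ put
$$\hat\lambda=2(q-1)\rho+w_0\lambda,\qquad Q(\lambda)=T(\hat\lambda).$$
Each weight in $(q-1)\rho+\Lambda^+$ is uniquely of the form $\hat\lambda+q\mu$ with $\lambda\in\Lambda_r$ and $\mu\in\Lambda^+$. The module $Q(\lambda)\otimes T(\mu)^{(r)}$ lies in $J_n$. By highest weights,
$$Q(\lambda)\otimes T(\mu)^{(r)}\cong T(\hat\lambda+q\mu)\oplus(\text{indecomposables of }J_n\text{ of lower highest weight}).\tag{5.2}$$

**Lemma 5.1.** *Let $\lambda\in\Lambda_r$ and $\sigma\in\Lambda^+$, and put $D=\Psi_r(T((q-1)\rho-\lambda)\otimes T(\sigma))$.*

1. *The module $[Q(\lambda),T(\sigma)]$ is a summand of $D$.*
2. *Every dominant weight $\gamma$ of $D$ satisfies $\lambda+q\gamma\le\sigma$. Hence $D=0$ unless $\sigma=\lambda$ or $|\lambda|<|\sigma|$.*
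3. *If $\sigma=\lambda$, then $D=k$ and $[Q(\lambda),T(\lambda)]=k$.*

*Proof.* The tilting module $P=\mathrm{St}\otimes T((q-1)\rho-\lambda)^*$ has highest weight $\hat\lambda$, and $D=[P,T(\sigma)]$. This gives (1).

For (2), note that $(q-1)\rho+q\gamma$ is a weight of $T((q-1)\rho-\lambda)\otimes T(\sigma)$.

If $\sigma=\lambda$, this tensor product has highest weight $(q-1)\rho$ with multiplicity one, and has $\mathrm{St}$ as a summand. So $D=k$. Let $T(\hat\kappa+q\mu)$ be the indecomposable summand of $P$ on which $[-,T(\lambda)]$ is nonzero. By (5.2), $[Q(\kappa),T(\lambda)]\ne0$. Parts (1) and (2) give $|\kappa|\le|\lambda|$, so $|\hat\kappa+q\mu|\ge|\hat\lambda|$. But $\hat\kappa+q\mu\le\hat\lambda$. The two weights are therefore equal, which proves (3). ∎

**Lemma 5.2.** *Let $\iota:\mathcal D\to\mathcal C$ be a tensor functor. Let $\varepsilon:\mathcal C\to\mathcal D$ be an exact functor with $\varepsilon(M\otimes\iota L)\cong\varepsilon(M)\otimes L$ for all $M,L$. If $S\in\mathcal C$ and $L\in\mathcal D$ are simple and $\varepsilon(S)\cong\mathbf 1$, then $S\otimes\iota L$ is simple.*

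*Proof.* A nonzero subobject $N$ of $S\otimes\iota L$ gives an epimorphism $N\otimes\iota L^*\to S$, so $\varepsilon(N)\ne0$. A nonzero quotient $N$ gives a monomorphism $S\to N\otimes\iota L^*$, so again $\varepsilon(N)\neq0$. Since $\varepsilon(S\otimes\iota L)\cong L$ is simple, there is no proper nonzero subobject. ∎

For $\lambda\in\Lambda_r$, let $\varepsilon_\lambda:\mathcal C_n\to\mathcal V$ be the right adjoint of $V\mapsto Q(\lambda)\otimes V^{(r)}$. Explicitly,
$$\varepsilon_\lambda(M)=\bigoplus_{V\text{ simple}}V\otimes_k\mathrm{Hom}(Q(\lambda)\otimes V^{(r)},M).$$
The sum is finite by (3.3), since $d(V)\ge1$. This functor is exact, and adjunction gives $\varepsilon_\lambda(M\otimes V^{(r)})\cong\varepsilon_\lambda(M)\otimes V$. By (5.1), $\varepsilon_\lambda(FX)$ is the image of $[Q(\lambda),X]$ in $\mathcal V$.

By Lemma 5.1(3), $\varepsilon_\lambda(FT(\lambda))\cong\mathbf 1$. So $Q(\lambda)$ is a nonzero indecomposable projective of $\mathcal C_n$. Its simple top $S(\lambda)$ is a composition factor of $FT(\lambda)$, and $\varepsilon_\lambda(S(\lambda))\cong\mathbf 1$. By Lemma 5.2, the objects
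$$S_n(\lambda+q\mu):=S(\lambda)\otimes T(\mu)^{(r)}\qquad(\lambda\in\Lambda_r,\ \mu\in A)$$
are simple.

**Proposition 5.3.** *The $S_n(\nu)$, $\nu\in\Pi_n$, are pairwise non-isomorphic and exhaust the simple objects. The projective cover of $S_n(\lambda+q\mu)$ is $Q(\lambda)\otimes T(\mu)^{(r)}$, which is isomorphic in $\mathcal C_n$ to $T(\hat\lambda+q\mu)$.*

*Proof.* Suppose $\kappa\ne\lambda$ and $\varepsilon_\kappa(S(\lambda))\ne0$. Then $\varepsilon_\kappa(FT(\lambda))\ne0$, so $|\kappa|<|\lambda|$ by Lemma 5.1. There is also a nonzero map $Q(\kappa)\to S(\lambda)\otimes V^{(r)}$ for some simple $V\in\mathcal V$. Its target is simple, hence isomorphic to $S(\kappa)$. Thus $\varepsilon_\lambda(S(\kappa))\cong V\ne0$, which gives $|\lambda|<|\kappa|$. This contradiction shows that, for $\sigma,\mu\in A$,
$$\dim\mathrm{Hom}\big(Q(\kappa)\otimes T(\sigma)^{(r)},S_n(\lambda+q\mu)\big)=\delta_{\kappa\lambda}\delta_{\sigma\mu}.\tag{5.3}$$
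In particular, the $S_n(\nu)$ are pairwise non-isomorphic.

By (5.2), the classes of the modules $Q(\lambda)\otimes T(\mu)^{(r)}$ span the split Grothendieck group of $J_n$. Those with $\mu\notin A$ vanish in $\mathcal P_n$. For an indecomposable $P\in\mathcal P_n$ we can therefore write
$$[P]=\sum_{\lambda\in\Lambda_r,\ \mu\in A}a_{\lambda\mu}\,[Q(\lambda)\otimes T(\mu)^{(r)}]$$
in the split Grothendieck group of $\mathcal P_n$. By (5.3), $a_{\lambda\mu}=\dim\mathrm{Hom}(P,S_n(\lambda+q\mu))$. Since $P$ has simple top and $[P]\ne0$, exactly one coefficient is $1$ and the others vanish. So $P\cong Q(\lambda)\otimes T(\mu)^{(r)}$, with top $S_n(\lambda+q\mu)$. This gives all simple objects and their projective covers.

Finally, this $P$ is the image of some $T(\hat\kappa+q\sigma)$. By (5.2), it is a summand of $Q(\kappa)\otimes T(\sigma)^{(r)}$. Hence $\sigma\in A$, and (5.3) gives $(\kappa,\sigma)=(\lambda,\mu)$. ∎

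For $\mu\notin A$, both sides of (5.2) vanish in $\mathcal C_n$. Together with the proposition, this proves **part (1)**.

### Characters

Put $R=\mathbb Z[\Lambda]^W$. For $P\in J_n$ and $X\in\mathcal T_n$, the module $P^*\otimes X$ is tilting, so it is determined by its character. Hence $\dim\mathrm{Hom}_{\mathcal A_n}(P,X)$ depends only on $P$ and $\mathrm{ch}\,X$. There is therefore a ring homomorphism
$$c_n:R\to K_0(\mathcal C_n),\qquad c_n(\mathrm{ch}\,X)=[FX]\quad(X\in\mathcal T_n).$$
Call $\chi\in R$ *monic of weight $\nu$* if $\chi\in\mathrm{ch}\,T(\nu)+\sum_{\sigma<\nu}\mathbb Z\,\mathrm{ch}\,T(\sigma)$.

**Lemma 5.4.** *Let $\nu\in\Pi_n$. If $\chi$ is monic of weight $\nu$, then*
$$c_n(\chi)\in[S_n(\nu)]+\sum_{\sigma<\nu}\mathbb Z[S_n(\sigma)].$$
*Moreover, $[S_n(\nu)]=c_n(\chi)$ for some such $\chi$.*

*Proof.* By (5.1), the multiplicity of $S_n(\lambda+q\mu)$ in $FX$ is the multiplicity of $T(\mu)$ as a summand of $[Q(\lambda),X]$. By Lemma 5.1, every composition factor of $FT(\sigma)$ therefore has label at most $\sigma$, for all $\sigma\in\Lambda^+$.

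It remains to compute the coefficient of $S_n(\nu)$ for one monic $\chi$. Write $\nu=\lambda+q\mu$ and take the character of $X=T(\lambda)\otimes T(\mu)^{(r)}$. Then $[Q(\lambda),X]=T(\mu)$, so the coefficient is $1$. The second assertion follows by induction on $\nu$. ∎

The characters of the modules $T(\lambda)\otimes T(\mu)^{(r)}$, with $\lambda\in\Lambda_r$ and $\mu\in\Lambda^+$, form a basis of $R$. Those with $\mu\notin A$ map to zero under $c_n$. By Lemma 5.4, the others map to a basis of $K_0(\mathcal C_n)$. This proves **part (9)**. We have also proved part (3), apart from its tensor product formula.

## 6. The Frobenius twist and Steinberg's formula

Lemma 4.1(3) and the universal property give a tensor functor $\iota:\mathcal C_n\to\mathcal C_{n+1}$ extending the Frobenius twist. Put
$$H(M)=\mathrm{St}_1\otimes\iota M.$$
The object $\mathrm{St}_1$ is nonzero in $\mathcal C_{n+1}$, because it is a tensor factor of $\mathrm{St}_{r+1}$. So $H$ is exact and faithful. By (St), it restricts to a full functor $\mathcal P_n\to\mathcal P_{n+1}$.

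Again by (St), an indecomposable of $J_{n+1}$ either has no $G_1$-composition factor $\mathrm{St}_1$, or has the form $\mathrm{St}_1\otimes T(\mu)^{(1)}$. In the second case, its highest weight shows that $T(\mu)\in J_n$. So $H$ identifies $\mathcal P_n$ with a direct factor of $\mathcal P_{n+1}$. Being exact, it identifies $\mathcal C_n$ with a direct factor of the abelian category $\mathcal C_{n+1}$.

Thus $H$ is full and preserves simple objects. Since $\mathrm{St}_1\otimes-$ is exact and faithful, the same is true of $\iota$. So $\iota$ is an inclusion.

**Proposition 6.1.** *For $\lambda\in\Lambda_1$ and $\nu\in\Pi_n$,*
$$S_{n+1}(\lambda+p\nu)\cong S_{n+1}(\lambda)\otimes\iota S_n(\nu).$$

*Proof.* Let $\pi:\mathcal C_{n+1}\to\mathcal C_n$ be the projection onto the direct factor above. It is exact and right adjoint to $H$. By (St), $\pi(FY)\cong F\Psi_1(Y)$ for tilting $Y$. Put
$$\varepsilon(M)=\pi\big(T((p-1)\rho-\lambda)\otimes M\big).$$
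Adjunction gives $\varepsilon(M\otimes\iota L)\cong\varepsilon(M)\otimes L$.

Lemma 5.1 with $r=1$ gives $\varepsilon(FT(\lambda))\cong\mathbf 1$, and $\varepsilon(FT(\sigma))=0$ for $\sigma<\lambda$. By Lemma 5.4, $\varepsilon$ kills each $S_{n+1}(\sigma)$ with $\sigma<\lambda$, and hence $\varepsilon(S_{n+1}(\lambda))\cong\mathbf 1$. Lemma 5.2 now shows that $S_{n+1}(\lambda)\otimes\iota S_n(\nu)$ is simple.

Its class is $c_{n+1}(\chi\cdot\psi^{(1)})$, where $\chi$ and $\psi$ are monic of weights $\lambda$ and $\nu$. This product is monic of weight $\lambda+p\nu\in\Pi_{n+1}$. Lemma 5.4 identifies the simple object as $S_{n+1}(\lambda+p\nu)$. ∎

Taking $\lambda=0$ completes **part (5)**. Induction on $n$ completes **part (3)**.

For **part (7)**, recall that $\mathrm{Rep}\,G_{\mathrm{perf}}$ is the union of copies of $\mathrm{Rep}\,G$ along Frobenius twists [N, §4.5]. By Lemma 4.1(3), $\mathcal T_\infty/\mathcal I_\infty=\bigcup\mathcal A_n$. By (5), $\bigcup\mathcal C_n$ is a tensor category. Faithfulness and the two conditions of (E2) hold for each $\mathcal A_n\to\mathcal C_n$. They pass to the union, because the inclusions are exact and fully faithful.

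## 7. The principal $SL_2$, reductive groups and the centre

### Proof of (4)

Let $p\ge h$. Principal homomorphisms $\phi:SL_2\to G$ exist, are conjugate, and can be chosen over $\mathbb F_p$ with cocharacter $2\rho^\vee$ [N, §1.4]. So restriction, denoted $\mathrm{res}$, commutes with Frobenius twists. We use the following facts about the case $n=1$.

- The modules $T(\mu)$ with $\mu\in A$ are simple.
- Restriction preserves tilting modules.
- For $\mu\notin A$, the module $\mathrm{res}\,T(\mu)$ vanishes in $\mathrm{Ver}_p$.

It suffices to check these for simple $G$. For $p>h$, see [GK] and [CEN, Proposition 3.2.1]. If $p=h$, then $G=SL_p$. Every nontrivial indecomposable tilting module is then a summand of a positive tensor power of the natural module. That module has dimension $p$ and restricts to $\mathrm{St}_1(SL_2)$, so the three facts follow.

Put $Y_0=\mathrm{res}\,\mathrm{St}$. By (V) and Weyl's character formula, its image in $\mathrm{Ver}_{p^n}$ has Frobenius–Perron dimension
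$$\prod_{\alpha>0}\frac{\sin(\pi\langle\rho,\alpha^\vee\rangle/p)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/p^n)}.$$
This is positive, since $0<\langle\rho,\alpha^\vee\rangle<h\le p$. So $Y_0$ is nonzero in $\mathrm{Ver}_{p^n}$.

By Lemma 4.1(1), $\mathrm{St}_r(SL_2)$ is a summand of $\mathrm{St}_r(SL_2)\otimes Y_0^*\otimes Y_0$. If $X\in\mathcal T_n(G)$, then $Y_0\otimes\mathrm{res}\,X$ is tilting, and hence $\mathrm{res}\,X\in\mathcal T_n(SL_2)$. The preimage of $\mathcal I_n(SL_2)$ does not contain $\mathrm{id}_{\mathrm{St}}$, so it is contained in $\mathcal I_n(G)$.

For the reverse inclusion, it suffices by adjunction to consider $f:k\to Y$ in $\mathcal I_n(G)$. By (St), the map $\mathrm{St}\otimes f$ is $\mathrm{St}\otimes g^{(r)}$ followed by a split inclusion, for some $g:k\to\Psi_r(\mathrm{St}\otimes Y)$. By Lemma 4.1(1), $g$ is not a split monomorphism. Its components in the simple summands $T(\mu)$, $\mu\in A$, therefore vanish. So $g$ factors through a sum $N$ of modules $T(\mu)$ with $\mu\notin A$.

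It follows that $Y_0\otimes\mathrm{res}\,f$ factors through $Y_0\otimes(\mathrm{res}\,N)^{(r)}$. This object vanishes in $\mathrm{Ver}_{p^n}$ by Lemma 4.1(3). Since $Y_0$ does not vanish there, $\mathrm{res}\,f\in\mathcal I_n(SL_2)$.

We obtain a faithful monoidal functor $\mathcal A_n\to\mathrm{Ver}_{p^n}$, which extends to a tensor functor on $\mathcal C_n$. ∎

### Connected reductive groups

Let $G$ be a central quotient of $\widetilde G=G'\times T'$, where $G'$ is simply connected semisimple and $T'$ is a torus. Let $\mathbf X\subset\widetilde{\mathbf X}$ be the weight lattices of $G$ and $\widetilde G$, and let $\mathbb Z\Phi$ be the root lattice. Define $\mathcal T_n(G)$, $\mathcal I_n(G)$ and the sets of weights in Theorem A as the preimages of those for $G'$.

The category $\mathcal C_n(\widetilde G):=\mathcal C_n(G')\boxtimes\mathrm{Rep}\,T'$ is graded by $\widetilde{\mathbf X}/\mathbb Z\Phi$, because its category of projectives is. Define $\mathrm{Ver}_{p^n}(G)$ to be the sum of the components with degrees in $\mathbf X/\mathbb Z\Phi$.

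The same recipe produces $\mathrm{Rep}\,G$, $\mathrm{Tilt}\,G$ and $\mathcal A_n(G)$ from their counterparts for $G'$. So (E2) gives the envelope statements. Parts (1), (3), (5), (7) and (8) follow by restricting to these components. The labels now run over the weights in $\mathbf X$, and the tensor product formulas are read in $\mathcal C_n(\widetilde G)$. Part (4) follows by composing with the forgetful tensor functor $\mathrm{Ver}_{p^n}(G)\to\mathcal C_n(G')$.

### Proof of (6)

Let $p>h$. The case of a torus is immediate, so we may assume that $p$ is odd. First let $G$ be simply connected semisimple. By [CEN, Theorem 3.3.2 and Proposition 3.3.6], $\mathcal V$ has one invertible object in each degree $\chi\in\Lambda/\mathbb Z\Phi$. Its parity is $\chi(z)$, as restriction along $\phi$ shows.

The image of this object in $\mathcal C_n$ has degree $q\chi$ and parity $\chi(z)=(q\chi)(z)$. Multiplication by $q$ is bijective on $\Lambda/\mathbb Z\Phi$, because $p>h$. These images therefore span a subcategory $\mathcal B\simeq\mathrm{Rep}_{\mathrm{sVec}}(Z,z)$ with one invertible object in each degree.

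The degree zero part of $\mathcal C_n$ is $\mathrm{Ver}_{p^n}(G/Z)$. So the tensor product functor $\mathrm{Ver}_{p^n}(G/Z)\boxtimes\mathcal B\to\mathcal C_n$ is an equivalence in each degree. For reductive $G$, take the product with $\mathrm{Rep}\,T'$ and restrict the degrees. ∎

This completes the proof of Theorem A.

## 8. Proof of Theorem B

Using the forgetful functor of §7, we may assume that $G$ is simply connected semisimple.

### Step 1: a functor to a finite tensor category

Let
$$B=\bigoplus_{V\text{ simple}}V\otimes_k\mathrm{Hom}(\omega V,\mathbf 1)$$
be the image of $\mathbf 1$ under the right adjoint of $\omega$ on ind-completions. It is a commutative algebra in $\mathrm{Ind}\,\mathcal V\subset\mathrm{Ind}\,\mathcal C_n$. Let $\mathcal A'$ be the category of summands of the free $B$-modules $B\otimes M$, $M\in\mathcal C_n$, with tensor product over $B$. We have
$$\mathrm{Hom}_B(B\otimes M,B\otimes N)=\bigoplus_V\mathrm{Hom}(M\otimes N^*,V^{(r)})\otimes_k\mathrm{Hom}(\omega V,\mathbf 1).$$
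This space is finite-dimensional, since the $V^{(r)}$ are distinct simple objects of $\mathcal C_n$. It equals $k$ for $M=N=\mathbf 1$. So $\mathcal A'$ is a pseudo-tensor category, and $B\otimes-$ is a faithful monoidal functor to it.

For $M,N\in\mathcal V$, the space above is $\mathrm{Hom}(\omega M,\omega N)$, compatibly with composition and tensor products. So the summands of the modules $B\otimes M$, $M\in\mathcal V$, form a category $\mathcal V'$ equivalent to a fusion subcategory of $\mathrm{Ver}_p$.

We apply Theorem 3.1 to $(\mathcal A',\mathcal V',B\otimes\mathrm{St},B\otimes E)$. Tensoring with $\mathrm{St}$ is faithful on $\mathrm{Ind}\,\mathcal C_n$. It is full on $\mathcal V'$ because $B$ is a direct sum of objects of $\mathcal V$. This gives (C1).

The decomposition $M=M^s\oplus M'$ from §3 is preserved by tensoring with objects of $\mathcal V$, by adjunction. It therefore gives (C2) for free modules, and then for their summands. Finally, $\mathrm{St}\otimes M$ is projective in $\mathcal C_n$, so it is a summand of some $\mathrm{St}\otimes E\otimes U^{(r)}$. This gives (C3).

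Thus $\mathcal A'$ has an abelian envelope $\mathcal C'$. It is a finite tensor category, by (C3) and the finiteness of $\mathcal V'$. The faithful functor $\mathcal A_n\to\mathcal A'\to\mathcal C'$ extends to a tensor functor on $\mathcal C_n$. By [CF, Theorem B], $\mathcal C'$ fibres over some $\mathrm{Ver}_{p^m}$. We obtain a tensor functor
$$\Theta:\mathcal C_n\to\mathrm{Ver}_{p^m}.$$
Take $m$ minimal such that $\mathrm{Ver}_{p^m}$ contains its image. On $\mathcal V$, the functor $\Theta$ factors through $\omega:\mathcal V\to\mathcal V'$. Hence $\mathrm{FPdim}\,\Theta(V^{(r)})=\mathrm{FPdim}\,\omega(V)$.

### Step 2: the field of dimensions

The ring homomorphism $\delta=\mathrm{FPdim}\circ\Theta\circ c_n:R\to\mathbb R$ is evaluation at some point $t\in\mathrm{Hom}(\Lambda,\mathbb C^\times)$. Put $u=t^q$. Then $\mathrm{ch}\,V(u)=\mathrm{FPdim}\,\omega(V)$ for every tilting module $V$.

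By Dirichlet's theorem, choose a prime $j\equiv1+2p\pmod{2p^2}$. Choose a primitive $j$-th root of unity $\eta\in k$. For an object $V$, let $V_1$ and $V_\eta$ be the summands of $V^{\otimes j}$ on which the cyclic permutation acts by $1$ and by $\eta$. This construction commutes with monoidal functors.

If $V$ is a module with a basis of weight vectors, the non-diagonal basis tensors of $V^{\otimes j}$ are permuted freely. Hence
$$\mathrm{ch}\,V_1(x)-\mathrm{ch}\,V_\eta(x)=\mathrm{ch}\,V(x^j).$$

Given a tilting $G$-module $V$, choose a tilting $SL_2$-module $Y$ whose image in $\mathrm{Ver}_p$ is $\omega(V)$. Put $\zeta=\exp(\pi i/p)$. Since $\zeta^j=\zeta$,
$$\mathrm{ch}\,V(u^j)=\mathrm{ch}\,Y_1(\zeta)-\mathrm{ch}\,Y_\eta(\zeta)=\mathrm{ch}\,Y(\zeta^j)=\mathrm{ch}\,V(u).$$
Tilting characters span $R$, so $u^j=wu$ for some $w\in W$. Hence $u^{j^e}=u$, and $t^M=1$ for $M=q(j^e-1)$. Our choice of $j$ gives $v_p(j^e-1)=v_p(2p)+v_p(e)$. Therefore
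$$b:=v_p(M)=n+v_p(2e).$$
Since $c_n$ is surjective, all the numbers $\mathrm{FPdim}\,\Theta(X)$, $X\in\mathcal C_n$, lie in the cyclotomic field $K=\mathbb Q(\mu_M)$.

### Step 3: the bound on $m$

Let $\mathcal D$ be the tensor subcategory formed by the subquotients of the objects $\Theta(X)$. Choose $X$ such that every simple object of $\mathcal D$ occurs in $\Theta(X)$. The integer matrix $([\Theta(X)\otimes L:L'])_{L,L'}$, indexed by the simple objects of $\mathcal D$, has positive entries.

The vector $(\mathrm{FPdim}\,L)_L$ is a positive eigenvector of this matrix, with eigenvalue $\mathrm{FPdim}\,\Theta(X)\in K$. By the Perron–Frobenius theorem, it spans its eigenspace. Its entry at $\mathbf 1$ is $1$, so all its entries lie in $K$.

Suppose $m>b$. By (V) and the minimality of $m$, the category $\mathcal D$ contains the image of the tensor square of the natural $SL_2$-module. This object has dimension $2+2\cos(2\pi/p^m)$. So
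$$\cos(2\pi/p^m)\in K\cap\mathbb Q(\mu_{p^m})=\mathbb Q(\mu_{p^b}).$$
But this cosine has degree $\varphi(p^m)/2$ over $\mathbb Q$. Since $p^b\ge3$, the real subfield of $\mathbb Q(\mu_{p^b})$ has the smaller degree $\varphi(p^b)/2$. This contradiction gives $m\le b$, which proves part (1).

### Step 4: sharpness

Let $p$ be odd, $N=2p^a$, $G=SL_N$ and $n\ge2$. The exponent of the symmetric group $S_N$ has $p$-adic valuation $a$. Suppose that $\Theta:\mathcal C_n\to\mathrm{Ver}_{p^m}$ is any tensor functor with $m<n+a$. As above, $\delta=\mathrm{FPdim}\circ\Theta\circ c_n$ is evaluation at a point $t=\mathrm{diag}(t_1,\dots,t_N)\in SL_N(\mathbb C)$.

Let $V$ be the natural module. Its exterior powers $\bigwedge^iV$ are indecomposable tilting modules. By Lucas's theorem, they vanish in $\mathcal V$ unless $i\in\{0,p^a,N\}$.

By the main theorem of [BEEO], there is an equivalence $\mathrm{Ver}_p(GL_2)\simeq\mathrm{Ver}_p(GL_N)$ sending the natural module to $\bigwedge^{p^a}V$. Restriction from $GL_N$ to $SL_N$ preserves indecomposability of tilting modules. Composing, we get a ring homomorphism
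$$K_0(\mathrm{Ver}_p(GL_2))\to K_0(\mathcal V)\xrightarrow{\ \mathrm{FPdim}\circ\Theta\ }\mathbb R.$$
It sends the invertible object $\det$ to $1$. Write $\xi+\xi^{-1}$ for its value on the natural module. The $(p-1)$-st symmetric power of the natural module is an indecomposable tilting module of dimension $p$, so its class is zero. Thus $\xi^{p-1}+\xi^{p-3}+\dots+\xi^{1-p}=0$, and $\xi^2$ is a primitive $p$-th root of unity.

Applying $\delta$ to the characters of the modules $(\bigwedge^iV)^{(r)}$ gives
$$\prod_{i=1}^N(1+t_i^qx)=(1+\xi x^{p^a})(1+\xi^{-1}x^{p^a}).$$
Put $\ell=qp^a=p^{n+a-1}$. Comparing roots shows that $t_i^{\ell}=\xi^{\pm1}$ for each $i$.

Let $\tau$ be the automorphism of $\mathbb Q(\mu_{2p\ell})$ that raises roots of unity to the power $1+2\ell$. It fixes $\xi$, and $\tau(t_i)=\xi^{\pm2}t_i$. Therefore $\sum_{s=0}^{p-1}\tau^s(t_i)=0$ for each $i$.

On the other hand, $p^m$ divides $\ell$, so $\tau$ fixes all Frobenius–Perron dimensions in $\mathrm{Ver}_{p^m}$. In particular it fixes $\delta(\mathrm{ch}\,V)=\sum_it_i$. Averaging over the powers of $\tau$ gives $\delta(\mathrm{ch}\,V)=0$.

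But the highest weight of $V$ lies in $\Lambda_r\subset\Pi_n$, because $n\ge2$. So $FV\ne0$ by Theorem A(3), and $\delta(\mathrm{ch}\,V)>0$. This contradiction proves part (2). ∎
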